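\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\ii}{\mathrm i}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Teichm\"uller spaces that are symplectic leaves]
{Classification of the Teichm\"uller spaces that are symplectic leaves in Dubrovin--Ugaglia Poisson manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Teichm\"uller spaces of oriented hyperbolic surfaces with holes, cusps and cone points are real slices of symplectic leaves of the Dubrovin--Ugaglia bracket, with matrix entries built from geodesic functions. They are those of surfaces with at most two special points, including all closed surfaces; of spheres whose special points, with at most one exception, are all cusps or all cone points of order two; and of two families of spheres with four special points. No other surface occurs, whatever the size of the matrices. We also decide when the Teichm\"uller space is an entire real leaf.
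\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the following Poisson bracket on the space $U_n$ of upper triangular $n\times n$ matrices $S=(s_{ij})$ with unit diagonal:
\begin{equation}\label{DU}
\begin{aligned}
\{s_{ik},s_{jl}\}&=0, && i<k<j<l\ \text{ or }\ i<j<l<k,\\
\{s_{ik},s_{jl}\}&=2(s_{ij}s_{kl}-s_{il}s_{jk}), && i<j<k<l,\\
\{s_{ik},s_{kl}\}&=s_{ik}s_{kl}-2s_{il}, && i<k<l,\\
\{s_{ik},s_{jk}\}&=2s_{ij}-s_{ik}s_{jk}, && i<j<k,\\
\{s_{ik},s_{il}\}&=2s_{kl}-s_{ik}s_{il}, && i<k<l.
\end{aligned}
\end{equation}
Up to a constant factor, it was found by Nelson and Regge in $2+1$ gravity \cite{NR}, by Dubrovin and Ugaglia on Stokes matrices of Frobenius manifolds \cite{Dub,Ug}, and by Bondal on triangular bilinear forms \cite{Bon}. Certain geodesic functions on a hyperbolic surface satisfy the same relations under the Goldman bracket \cite{CF}.

Chekhov and Mazzocco \cite[Theorem 4.1]{CM} showed that two series of Teichm\"uller spaces are real slices of symplectic leaves of \eqref{DU}: the leaf through the matrix of geodesic functions has complex dimension equal to the real dimension of the Teichm\"uller space. One series consists of the surfaces with one or two holes, the other of the spheres with one hole and cone points of order two. Fan and Whang \cite{FW} explained the first series through the isogeny $SL_2\times SL_2\to SO(4)$. Chekhov and Shapiro \cite{CS} described closed surfaces of genus two by means of Bondal's groupoid, and proposed a reduction by the condition $\operatorname{rk}(S+S^T)\le4$ in higher genus. These constructions do not say which other Teichm\"uller spaces are leaves. For instance, one might hope to reach surfaces with three holes by using larger matrices or more complicated functions.

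We answer this question for all oriented hyperbolic orbifolds of finite type. We allow any $n$, and we ask only that some non-constant polynomial in each entry be a polynomial in geodesic functions. Call holes, cusps and cone points \emph{special points}. Theorem \ref{main} states that the Teichm\"uller space is a real slice of a leaf exactly for
\begin{itemize}
\item[(a)] surfaces with at most two special points;
\item[(b)] spheres whose special points, with at most one exception, are cone points of order two;
\item[(c)] spheres whose special points, with at most one exception, are cusps;
\item[(d)] spheres with four equal special points, or with two equal special points and two cone points of order two.
\end{itemize}
Two special points are equal if they are both cusps, holes of the same length, or cone points of the same order. In particular, the Teichm\"uller space of genus $g$ with $s$ cusps occurs if and only if $g=0$ or $s\le2$. Theorem \ref{global} adds that in the cases (a)--(d) the Teichm\"uller space is an entire real leaf, apart from two series in which a hyperelliptic involution makes this impossible.

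The constructions in (a) and (b) extend those of \cite{CM,FW}, and our treatment of (a) uses the model of \cite{FW}. The leaves in (c) are of another kind: on them it is $S-S^T$ that has small rank. The main new point is the converse. Its proof uses a valuation attached to the Hamiltonian flow of an entry. Valuations were applied to curves in character varieties by Whang \cite{W2}, whose theorem on non-archimedean systoles we need, and to their automorphisms by March\'e and Simon \cite{MS}.

Section \ref{s:DU} collects the properties of the bracket \eqref{DU} that we use. Section \ref{s:geo} treats geodesic functions and constructs three families of Poisson maps. The two theorems are stated and proved in Section \ref{s:leaves}. Section \ref{s:con} comments on the leaves obtained.

\section{The Dubrovin--Ugaglia bracket}\label{s:DU}

Fix $i$ and put $x=s_{i,i+1}$. For $l\ne i,i+1$ let $y_l$ and $z_l$ be the entries indexed by the pairs $\{l,i+1\}$ and $\{l,i\}$. Then
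\begin{equation}\label{flow}
\{x,y_l\}=xy_l-2z_l,\qquad \{x,z_l\}=2y_l-xz_l,
\end{equation}
and $x$ commutes with all other entries. By the third line of \eqref{DU}, the superdiagonal entries generate $\C[U_n]$ as a Poisson algebra.

The entries $x=s_{i,i+1}$, $y=s_{i+1,i+2}$, $z=s_{i,i+2}$ satisfy
\begin{equation}\label{xyz}
\{x,y\}=xy-2z,\qquad \{y,z\}=yz-2x,\qquad \{z,x\}=zx-2y.
\end{equation}
They commute with the Markov element $K=x^2+y^2+z^2-xyz$, and
\begin{equation}\label{second}
\{x,\{x,y\}\}=(x^2-4)y,\qquad \{y,\{y,x\}\}=(y^2-4)x.
\end{equation}

Let $\Phi$ be a real-analytic map from a connected symplectic manifold to $U_n(\C)$. We say that $\Phi$ is \emph{Poisson} if there is a constant $c\neq0$ with $\{\Phi^*F,\Phi^*F'\}=c\,\Phi^*\{F,F'\}$ for all $F,F'\in\C[U_n]$. We write $s_{ij}$ also for $\Phi^*s_{ij}$.

\begin{lemma}\label{crit}
Suppose that $s_{ij}=\langle v_i,v_j\rangle$ for $i<j$, where the $v_j$ take values in a vector space with a bilinear form that is either skew, or symmetric with $\langle v_j,v_j\rangle=2$. Suppose that for every $i$ the Hamiltonian field of $x=s_{i,i+1}$ acts, up to an infinitesimal isometry, as $c$ times
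\begin{equation}\label{vec}
\dot v_i=2v_{i+1}-xv_i,\qquad \dot v_{i+1}=xv_{i+1}-2v_i,\qquad \dot v_l=0\quad(l\ne i,i+1),
\end{equation}
where $c\ne0$ is independent of $i$. Then $\Phi$ is Poisson.
\end{lemma}

\begin{proof}
The field \eqref{vec} fixes $x$ and acts on the other entries as in \eqref{flow}. So the Poisson identity holds when $F$ is a superdiagonal entry and $F'$ is arbitrary. By the Leibniz and Jacobi identities, the $F$ for which it holds for all $F'$ form a Poisson subalgebra. This subalgebra is therefore $\C[U_n]$.
\end{proof}

\begin{lemma}\label{nonconst}
If $n\ge3$ and $\Phi$ is Poisson and non-constant, then no superdiagonal entry is constant and no two consecutive ones commute.
\end{lemma}

\begin{proof}
Suppose that $\{x,y\}=0$ in \eqref{xyz}. Then $z=xy/2$ commutes with $x$ and $y$, so $y(x^2-4)=x(y^2-4)=0$. Hence $x$ and $y$ are both constant. Thus a non-constant superdiagonal entry does not commute with its neighbours, which are then non-constant too. At least one superdiagonal entry is non-constant, since these entries generate.
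\end{proof}

\section{Poisson algebras of geodesic functions}\label{s:geo}

Let $\Sigma$ be a connected oriented hyperbolic orbifold of genus $g$ with $s\ge0$ special points. Each special point has a \emph{weight} $t$, equal to $2\cosh(P/2)$ for a hole of length $P>0$, to $2$ for a cusp, and to $2\cos(\pi/m)$ for a cone point of order $m\ge2$. So $t\geq0$, and $t=0$ means order two. The Teichm\"uller space $\T=\T(\Sigma)$, with the weights fixed, has dimension $2d$, where $d=3g-3+s$. We assume $d\ge1$.

Let $\Sigma^\circ$ be the surface with the special points removed. A \emph{curve} is an isotopy class of simple closed curves in $\Sigma^\circ$ that do not bound a disc with at most one special point. A \emph{multicurve} is a finite, possibly empty, union of disjoint curves, with parallel copies allowed. We write $i(\cdot,\cdot)$ for the intersection number in $\Sigma^\circ$.

Let $\rho:\pi_1(\Sigma^\circ)\to SL_2(\R)$ be a lift of the holonomy, depending analytically on the point of $\T$. The geodesic function of a curve is $G_\gamma=|\tr\rho(\gamma)|=2\cosh(\ell_\gamma/2)$. For a multicurve $\mu$, let $G_\mu$ be the product over its components. Let $\A$ be the $\C$-algebra of functions on $\T$ generated by the traces of all elements of $\pi_1(\Sigma^\circ)$, and let $L$ be its field of fractions. By the skein relation, the $G_\mu$ span $\A$.

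We use the following standard facts \cite{Bu,Go,Wo}. Functions in $\A$ separate the points of $\T$ and provide local coordinates everywhere. The algebra $\A$ is closed under the Goldman bracket. For a curve $\gamma$, the Hamiltonian flow of $\tr\rho(\gamma)$ is the twist along $\gamma$ generated by a universal non-zero multiple of
\[
M_\gamma=\rho(\gamma)-\rho(\gamma)^{-1}.
\]
A pants decomposition $\alpha_1,\dots,\alpha_d$ gives Fenchel--Nielsen coordinates $(\ell,\tau)\in\R_+^d\times\R^d$. They are Darboux coordinates, and we normalise the bracket by $\{\ell_j,\cdot\}=\partial/\partial\tau_j$. The matrices of $\rho$ can be chosen algebraic in the $2d$ functions $e^{\ell_j/2},e^{\tau_j/2}$. Since $L$ has transcendence degree $2d$, these functions are in turn algebraic over $L$.

\subsection{Expansion in the twist parameters}

The next lemma is a real form of the computation of extremal Fourier coefficients by Charles and March\'e \cite{ChMa}.

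\begin{lemma}\label{modes}
Let $\mu$ be a multicurve and $\nu_j=i(\mu,\alpha_j)$. Then
\[
G_\mu=\sum_{m\in\Z^d,\ |m_j|\le\nu_j}C_{\mu,m}(\ell)\,e^{m\cdot\tau/2},
\]
where the $C_{\mu,m}$ are non-negative algebraic functions of the $e^{\ell_j/2}$. Fix $\nu$ and signs $\epsilon_j=\pm1$. The coefficients $C_{\mu,\epsilon\nu}$, for the multicurves $\mu$ with intersection numbers $\nu$, are positive and linearly independent over $\C$.
\end{lemma}

\begin{proof}
Take a component of $\mu$ that crosses the pants curves. They cut it into arcs. Replace the $r$-th arc by the homotopic common perpendicular, of length $h_r$. Connect it to the next perpendicular by sliding a signed distance $\theta_r$ to the left along the pants geodesic. If this geodesic is $\alpha_j$, then $\theta_r-\tau_j$ depends only on $\ell$. The geodesic function of the component is
\begin{equation}\label{prod}
\tr\prod_r\begin{pmatrix}\cosh(h_r/2)&\sinh(h_r/2)\\ \sinh(h_r/2)&\cosh(h_r/2)\end{pmatrix}
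\begin{pmatrix}e^{\theta_r/2}&0\\0&e^{-\theta_r/2}\end{pmatrix}.
\end{equation}
Here $h_r>0$, unless the arc lies in a pair of pants containing two cone points of order two. Such a pair of pants collapses to a segment, and then $h_r=0$. Expanding \eqref{prod} gives the first assertion.

In the extremal term an arc contributes $\cosh(h_r/2)$, unless it joins two pants curves with different signs $\epsilon_j$. In that case it contributes $\sinh(h_r/2)$, and $h_r>0$. The collection of arcs depends only on $\nu$. By Dehn's theorem \cite{PH}, the multicurves with given $\nu$ are parametrised by twist numbers $k_j\in\Z$ where $\nu_j>0$, and by the numbers $k_j\ge0$ of copies of $\alpha_j$ where $\nu_j=0$. Raising a twist number by one moves each strand at $\alpha_j$ to the next position. This adds $\ell_j$ to the sum of the slides along $\alpha_j$. Therefore
\[
C_{\mu,\epsilon\nu}=C(\ell)\prod_{\nu_j>0}e^{\epsilon_jk_j\ell_j/2}\prod_{\nu_j=0}G_{\alpha_j}^{k_j},
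\]
with $C(\ell)>0$ depending only on $\nu$ and $\epsilon$. These functions are linearly independent.
\end{proof}

\begin{corollary}\label{basis}
\begin{itemize}
\item[(i)] The $G_\mu$ form a basis of $\A$, and $\A$ is integrally closed in $L$.
\item[(ii)] For every non-zero $F\in\A$ there is $m\in\Z^d$, possibly zero, such that both $e^{m\cdot\tau/2}$ and $e^{-m\cdot\tau/2}$ occur in the expansion of $F$.
\item[(iii)] $F\in\A$ commutes with $\ell_\alpha$ if and only if every multicurve occurring in $F$ is disjoint from the curve $\alpha$.
\end{itemize}
\end{corollary}

\begin{proof}
In a non-trivial linear combination of the $G_\mu$, choose a vector $\nu$ of intersection numbers that is maximal for the coordinatewise order. Only multicurves with this $\nu$ contribute to the terms $e^{\pm\nu\cdot\tau/2}$, and by the lemma they do not cancel. This gives linear independence and (ii). For (iii), take $\alpha=\alpha_1$ and choose $\nu$ with $\nu_1$ as large as possible.

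Consider the variety of $SL_2(\C)$-characters of $\Sigma^\circ$ with the same boundary traces as $\rho$. Its coordinate ring is spanned by multicurves and maps onto $\A$, so it is isomorphic to $\A$. This variety is normal, by \cite[Theorem 1.1]{W1} if $s\ge1$ and by \cite[Theorem 1.1]{BS} if $s=0$.
\end{proof}

\subsection{Three families of Poisson maps}\label{families}

In each case below we set $s_{ij}=\langle v_i,v_j\rangle$ for $i<j$ and $x=s_{i,i+1}$. We check \eqref{vec}, so that $\Phi=(s_{ij}):\T\to U_n(\R)$ is Poisson by Lemma \ref{crit}. In each case $s_{ij}$ equals $\pm2\cosh(\ell/2)$ or $\pm2\cosh(\ell/4)$, where $\ell$ is the length of a curve.

\subsubsection*{Case (a)}
Let $s\le2$, so that $g\ge1$, and put $n=2g+2$. Let $N$ be the double cover of a disc branched at $n$ collinear points, and let $\iota$ be its deck involution. The surface $N$ has genus $g$ and two boundary circles. Embed it in $\Sigma^\circ$ so that each boundary circle bounds a disc with at most one special point. Join a boundary point of the base disc, not on the line of branch points, to the branch points by straight segments. Their preimages are paths $e_1,\dots,e_n$ from one lift of that point to the other.

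Let $v_j\in SL_2(\R)$ be the holonomy along $e_j$. On $2\times2$ matrices use the form $\langle v,v'\rangle=\tr(v\operatorname{adj}v')$. Then $s_{ij}=\tr\rho(e_ie_j^{-1})$. The curve $e_ie_{i+1}^{-1}$ is isotopic to the preimage of the segment between the corresponding branch points. This preimage crosses $e_i$ and $e_{i+1}$ once each, in the same direction, and misses the other paths. So the twist multiplies $v_i$ and $v_{i+1}$ on the left by the one-parameter group generated by $M=v_iv_{i+1}^{-1}-v_{i+1}v_i^{-1}$. Since $v_iv_{i+1}^{-1}+v_{i+1}v_i^{-1}=x$, we have
\[
Mv_i=-(2v_{i+1}-xv_i),\qquad Mv_{i+1}=-(xv_{i+1}-2v_i).
\]

\subsubsection*{Case (b)}
Let $g=0$ and $n=s-1$. Let $\omega_1,\dots,\omega_n$ be standard loops around the first $n$ special points. They generate $\pi_1(\Sigma^\circ)$ freely, and the twist along $\omega_i\omega_{i+1}$ conjugates $\rho(\omega_i)$ and $\rho(\omega_{i+1})$ and fixes the other generators.

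Suppose that these $n$ points have order two. Put $v_j=\rho(\omega_j)$, and use the form $\langle v,v'\rangle=-\tr(vv')$ on traceless matrices. Then $v_j^2=-1$ and $v_iv_{i+1}+v_{i+1}v_i=-x$. For $M=M_{\omega_i\omega_{i+1}}=2v_iv_{i+1}+x$ we get
\[
[M,v_i]=2(2v_{i+1}-xv_i),\qquad [M,v_{i+1}]=2(xv_{i+1}-2v_i).
\]

\subsubsection*{Case (c)}
Keep the notation of case (b), but let the first $n$ special points be cusps. Lift their holonomies with trace $2$. These lifts are conjugate in $SL_2(\R)$. Hence, for a suitable area form on $\R^2$, we can write $\rho(\omega_j)v=v+\langle v,v_j\rangle v_j$ with $v_j\in\R^2$. Then $\tr\rho(\omega_i\omega_j)=2-s_{ij}^2$, so $s_{ij}=\pm2\cosh(\ell_{\omega_i\omega_j}/4)$. The matrix $\rho(\omega_i\omega_{i+1})$ sends $v_i$ to $(1-x^2)v_i+xv_{i+1}$ and $v_{i+1}$ to $v_{i+1}-xv_i$. Therefore
\[
Mv_i=x(2v_{i+1}-xv_i),\qquad Mv_{i+1}=x(xv_{i+1}-2v_i).
\]
Up to a constant, this is the Hamiltonian field of $2-x^2$. Dividing by $-2x$ gives the field of $x$.

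\section{Symplectic leaves corresponding to Teichm\"uller spaces}\label{s:leaves}

\begin{definition}\label{def}
A \emph{realisation} of $\T$ is a real-analytic map $\Phi:\T\to U_n(\C)$, for some $n$, such that
\begin{itemize}
\item[(R1)] $\Phi$ is Poisson;
\item[(R2)] the symplectic leaf through some point of $\Phi(\T)$ has complex dimension $2d=\dim_\R\T$;
\item[(R3)] for each entry $s_{ij}$ there is a non-constant polynomial $p$ with $p(s_{ij})\in\A$.
\end{itemize}
\end{definition}

Given (R1), condition (R2) says that the $ds_{ij}$ span the complexified cotangent space at some point of $\T$. Near that point, $\Phi$ identifies $\T$ with a real slice of a leaf. The maps of \cite{CM} are realisations whose entries lie in $\A$.

\begin{theorem}\label{main}
The space $\T(\Sigma)$ has a realisation if and only if one of the following holds:
\begin{itemize}
\item[(a)] $s\le2$;
\item[(b)] $g=0$ and at least $s-1$ special points are cone points of order two;
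\item[(c)] $g=0$ and at least $s-1$ special points are cusps;
\item[(d)] $g=0$, $s=4$, and the weights are $(t,t,t,t)$ or $(0,0,t,t)$.
\end{itemize}
In every realisation, each superdiagonal entry is $\pm2\cosh(\ell_\gamma/2)$ or $\pm2\cosh(\ell_\gamma/4)$ for some curve $\gamma$.
\end{theorem}

\begin{theorem}\label{global}
In the cases \textup{(a)--(d)} there is a realisation that maps $\T$ diffeomorphically onto a symplectic leaf of $U_n(\R)$, with two exceptions:
\[
s=0,\ g\ge3,\qquad\text{and}\qquad s=2\text{ with equal weights},\ g\ge2.
\]
In these two series no realisation is injective, and there is one that maps the complement of the fixed locus of a hyperelliptic involution two-to-one onto a symplectic leaf of $U_{2g+2}(\R)$.
\end{theorem}

\begin{remark}\label{R3}
Without a condition such as (R3) there would be nothing to classify. Fenchel--Nielsen coordinates identify any $\T$ symplectically with the Teichm\"uller space of the sphere with $d+3$ cusps. Composing with case (c) gives a map that satisfies (R1) and (R2), and whose entries are even algebraic over $L$.
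\end{remark}

\subsection{Existence of the realisations}\label{exist}

The maps of \S\ref{families} satisfy (R1) and (R3). The Hamiltonian flows of their entries are twists, so they are complete. Suppose that the $ds_{ij}$ span the cotangent spaces on a connected open set $\T'\subset\T$ that is invariant under these flows. Then the flows act transitively on $\T'$. The leaves of $U_n(\R)$ are the orbits of the Hamiltonian flows of the entries. Hence $\Phi$ is a local diffeomorphism from $\T'$ onto an entire leaf, and (R2) holds. It remains to find $\T'$ and the fibres of $\Phi$.

In cases (b) and (c) the $v_j$ span the whole vector space, because the holonomy group is not elementary. Their Gram matrix then determines them up to an isometry, also infinitesimally. An isometry changes the $PSL_2$-holonomy by a conjugation. So $\Phi$ is an injective immersion, and $\T'=\T$.

Next, a finite orbifold covering $\Sigma\to\Sigma_0$ gives a proper embedding $\T(\Sigma_0)\to\T(\Sigma)$ that multiplies the symplectic form by a constant. If the dimensions agree, it is a diffeomorphism. Condition (R3) passes from $\Sigma_0$ to $\Sigma$, because some Chebyshev polynomial in a geodesic function of $\Sigma_0$ is a geodesic function of $\Sigma$. The spheres in (d) cover the sphere with weights $(0,0,0,t)$, with groups $\Z_2^2$ and $\Z_2$. The closed surface of genus two and the torus with two equal special points are double covers of spheres of type (b). In all these cases the dimensions agree, so case (b) applies.

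Now take the remaining surfaces of case (a). The trace algebra $\mathcal O$ of $N$ consists of the polynomials in $v_1,\dots,v_n\in SL_2(\C)$ that are invariant under simultaneous left and right multiplication. It maps onto $\A$. The involution $\iota$ acts by $v_j\mapsto\operatorname{adj}v_j$, and together with the multiplications it generates $O(4,\C)$. By the first fundamental theorem of invariant theory, $\mathcal O^\iota$ is generated by the $s_{ij}$; compare \cite{FW}.

Thus two characters of $N$ have the same matrix $S$ exactly when they agree up to $\iota$. At a character not fixed by $\iota$, choose an odd function $F_0\in\mathcal O$ that does not vanish. Any odd $F$ equals $(FF_0)/F_0$, with $FF_0$ and $F_0^2$ in $\mathcal O^\iota$. So near this character every function in $\mathcal O$ is an analytic function of the $s_{ij}$.

Suppose that $\iota$ sends the character of a point of $\T$ to the character of a point of $\T$. The representations are irreducible and $\iota$ exchanges the boundary circles of $N$. So these circles have conjugate holonomies in $PSL_2(\C)$, up to inversion. This forces $s=0$, or $s=2$ with equal weights. In all other cases $\Phi$ is therefore an injective immersion, and $\T'=\T$.

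In the two exceptional series $\iota$ extends to $\Sigma$. It preserves the curves $e_ie_j^{-1}$, so $\Phi\circ\iota=\Phi$, and the fibres of $\Phi$ are the $\iota$-orbits. The fixed locus is $\T(\Sigma/\iota)$. Its codimension is $2g-4\geq2$ for $s=0$ and $2g-2\geq2$ for $s=2$. Its complement is connected and invariant under the flows, and serves as $\T'$. This proves the existence statements in both theorems.

\subsection{The superdiagonal entries depend on one curve}

From now on $\Phi$ is an arbitrary realisation. By (R2), $n\ge3$ and Lemma \ref{nonconst} applies. We use the following theorem of Whang \cite[Theorem 3]{W2}, restated in \cite[\S2.4]{W3}. \emph{Consider a representation in $SL_2$, over a discretely valued field, of the fundamental group of a compact oriented surface of genus $g$ with $s$ boundary circles, where $3g-3+s>0$. If all boundary traces lie in the valuation ring, then so does the trace of some essential simple closed curve.}

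\begin{proposition}\label{key}
For each superdiagonal entry $x$ there are a curve $\gamma$ and real numbers $a>0$ and $\varphi$ such that $x=2\cosh(a\ell_\gamma+\ii\varphi)$.
\end{proposition}

\begin{proof}
\emph{Step 1: a degree function.} Near a point of $\T$ where $x^2\ne4$, write $x=\xi+\xi^{-1}$ with $\xi=e^u$. Let $\F$ be the field of meromorphic germs at this point that are algebraic over $L$. It contains $\xi$, the entries of $S$ and of $\rho$, and the functions $e^{\ell_j/2},e^{\tau_j/2}$ of every pants decomposition. Put
\[
D=c^{-1}\{u,\cdot\}=c^{-1}(\xi-\xi^{-1})^{-1}\{x,\cdot\},\qquad w_l^\pm=y_l-\xi^{\mp1}z_l .
\]
By \eqref{flow}, $Dw_l^\pm=\pm w_l^\pm$. By Lemma \ref{nonconst} the $w_l^\pm$ are not all zero. Replacing $\xi$ by $\xi^{-1}$ if necessary, we may pick a non-zero $w$ among the $w_l^+$.

Let $E$ be the field generated over $\C$ by $\xi$, by all $w_l^+/w$ and $w_l^-w$, and by the entries other than the $y_l,z_l$. Then $D$ vanishes on $E$ and $Dw=w$, so $w$ is transcendental over $E$. The field $E(w)$ contains all entries. By (R2), $\F$ is algebraic over $E(w)$.

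Embed $\F$ over $E(w)$ in the field of Puiseux series in $w^{-1}$ with coefficients in $\overline E$. Derivations extend uniquely to algebraic extensions, so $D=w\,\partial_w$. Let $\deg F$ be the largest exponent of $w$ in $F$. For $F\ne0$,
\begin{equation}\label{euler}
DF/F=\deg F+\text{terms of negative degree}.
\end{equation}

\emph{Step 2: an adapted pants decomposition.} The entries of $\rho$ lie in a finite extension of $E(w)$, on which $-\deg$ is a discrete valuation. The boundary traces are constants. Whang's theorem gives a curve whose trace has degree at most $0$. Cut along this curve and repeat. We obtain a pants decomposition with $\deg G_{\alpha_j}\le0$ for all $j$. Since $G_{\alpha_j}=e^{\ell_j/2}+e^{-\ell_j/2}$, it follows that $\deg e^{\ell_j/2}=0$. Put $\beta_j=\deg e^{\tau_j/2}$.

\emph{Step 3: leading terms do not cancel.} Let $\zeta_1,\dots,\zeta_{2d}$ be the functions $e^{\ell_j/2},e^{\tau_j/2}$, and let $\eta_1,\dots,\eta_{2d-1}$ be a transcendence basis of $E$ over $\C$. The Jacobian
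\[
J=\det\frac{\partial(\log\zeta_1,\dots,\log\zeta_{2d})}{\partial(\log w,\eta_1,\dots,\eta_{2d-1})}\in\F
\]
is non-zero. The form $\bigwedge_k d\log\zeta_k$ is a constant multiple of the Liouville form, so the Hamiltonian field $D=\partial/\partial\log w$ preserves it. Hence $DJ=0$, and $J$ equals its constant term as a series in $w$.

Each entry of the Jacobian matrix has degree at most $0$. Its constant term is the corresponding logarithmic derivative of the leading term of $\zeta_k$. So the leading terms of the $\zeta_k$ have the same non-zero Jacobian $J$. They are therefore algebraically independent over $\C$.

Let $\F_0\subset\F$ consist of the elements algebraic over $\C(e^{\ell_1/2},\dots,e^{\ell_d/2})$. The independence just proved shows that every non-zero element of $\F_0$ has degree $0$. It also shows that for a finite sum with coefficients $C_m\in\F_0$,
\[
\deg\sum_mC_me^{m\cdot\tau/2}=\max\{m\cdot\beta:\ C_m\ne0\}.
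\]
By Corollary \ref{basis}(ii) we conclude that
\begin{equation}\label{pos}
\deg F\ge0\quad\text{for every non-zero }F\in\A.
\end{equation}

\emph{Step 4: the form of $x$.} Let $f=p(x)\in\A$ be given by (R3). The bracket
\[
\{f,G_{\alpha_j}\}=c\,p'(x)(\xi-\xi^{-1})\,DG_{\alpha_j}
\]
lies in $\A$. The factor in front of $DG_{\alpha_j}$ lies in $E$, and $\deg G_{\alpha_j}=0$. By \eqref{euler} the bracket has negative degree or vanishes, so by \eqref{pos} it vanishes. Corollary \ref{basis}(iii) now shows that $f$ is a polynomial in $G_{\alpha_1},\dots,G_{\alpha_d}$.

Thus $u$ depends only on $\ell$, and $\partial u/\partial\ell_j\in\F_0$. Apply \eqref{euler} to $e^{\tau_j/2}$. It shows that $(2c)^{-1}\partial u/\partial\ell_j-\beta_j\in\F_0$ has only terms of negative degree, so this element is zero. Hence $u=r\cdot\ell+r_0$ with constants $r\in\C^d\setminus\{0\}$ and $r_0\in\C$. By analyticity, $x=2\cosh(r\cdot\ell+r_0)$ on all of $\T$.

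If $p$ has degree $k$, then $f$ is a linear combination of the exponentials $e^{k'u}$ with $|k'|\le k$, and $e^{\pm ku}$ have the same non-zero coefficient. As a polynomial in the $2\cosh(\ell_j/2)$, the function $f$ has real exponents and is even in each $\ell_j$ separately. So $r$ is real, and changing the sign of one coordinate of $r$ gives a multiple of $r$. Hence $r$ has exactly one non-zero coordinate. Evenness also gives $e^{kr_0}=e^{-kr_0}$, so $r_0$ is imaginary.
\end{proof}

\subsection{Two consecutive entries}

Let $x,y,z,K$ be as in \eqref{xyz}. By Proposition \ref{key},
\[
x=2\cosh(a\ell_\gamma+\ii\varphi),\qquad y=2\cosh(b\ell_\delta+\ii\psi),\qquad a,b>0.
\]
These functions do not commute, so $q=i(\gamma,\delta)>0$. Let $\Sigma'$ be the subsurface filled by $\gamma$ and $\delta$. It is a regular neighbourhood of their union, together with the complementary discs that contain at most one special point. The boundary components of $\Sigma'\cap\Sigma^\circ$ are special points or curves. By the weight of a boundary curve we mean its geodesic function.

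\begin{proposition}\label{pair}
We have $x=\pm2\cosh(a\ell_\gamma)$ and $y=\pm2\cosh(b\ell_\delta)$ with $a,b\in\{\frac14,\frac12\}$. Moreover, one of the following holds.
\begin{itemize}
\item[(i)] $\Sigma'$ is a one-holed torus and $q=1$.
\item[(ii)] $\Sigma'$ is a four-holed sphere, and at every point of $\T$ its boundary weights are, up to order, $(2,2,2,t)$, $(0,0,0,t)$, $(t,t,t,t)$ or $(0,0,t,t)$. In the first two cases $q=2$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose a pants decomposition that contains $\gamma$ and the boundary curves of $\Sigma'$. Call the coordinates of the pants curves in the interior of $\Sigma'$ \emph{inner}.

\emph{Step 1: $K$ is independent of the inner coordinates.} By (R3), $K$ is integral over $\A$. By Corollary \ref{basis}(i), its minimal polynomial over $L$ has coefficients in $\A$. The derivations $\{G_\gamma,\cdot\}$ and $\{G_\delta,\cdot\}$ preserve $L$ and kill $K$, so they kill these coefficients. By Corollary \ref{basis}(iii), all multicurves occurring in the coefficients are disjoint from $\gamma$ and $\delta$, and so can be moved out of $\Sigma'$. Hence the coefficients do not depend on the inner coordinates, and neither does their continuous root $K$.

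\emph{Step 2: an identity.} Let $\tau$ be the twist parameter of $\gamma$. Then $\{x,\cdot\}^2=a^2(x^2-4)\partial_\tau^2$, and \eqref{second} gives $\partial_\tau^2y=(c/a)^2y$. So $y=Y_+e^{\kappa\tau}+Y_-e^{-\kappa\tau}$, with $\kappa=\pm c/a$ and $Y_\pm$ independent of $\tau$. By \eqref{xyz},
\[
4Y_+Y_-=y^2-\kappa^{-2}(\partial_\tau y)^2=y^2-\frac{(xy-2z)^2}{x^2-4}=4\,\frac{x^2-K}{x^2-4}.
\]
Let $C_\pm>0$ be the coefficients of $e^{\pm q\tau/2}$ in $G_\delta$. As $\tau\to\pm\infty$,
\[
y\sim e^{\ii\psi}G_\delta^{2b}\sim e^{\ii\psi}C_\pm^{2b}e^{bq|\tau|}.
\]
Hence we may take $\kappa=bq$ and $Y_\pm=e^{\ii\psi}C_\pm^{2b}$, and we obtain
\begin{equation}\label{id}
e^{2\ii\psi}(C_+C_-)^{2b}=1+\frac{4-K}{x^2-4}.
\end{equation}

\emph{Step 3: the topology of $\Sigma'$.} Suppose that $\alpha\ne\gamma$ is another pants curve in the interior of $\Sigma'$. It is disjoint from $\gamma$, so it crosses $\delta$. Let its twist parameter tend to $+\infty$. By Lemma \ref{modes}, $C_+$ and $C_-$ both tend to infinity. By Step 1, the right side of \eqref{id} stays constant. This is a contradiction. So $\Sigma'$ is a one-holed torus or a four-holed sphere.

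Fix all coordinates except the inner ones, and write $\ell=\ell_\gamma$ and $G=G_\gamma$. Then $K$ is a constant. By \eqref{prod}, $C_+C_-=\prod_r\cosh^2(h_r/2)$, the product running over the $q$ arcs of $\delta\setminus\gamma$. We use the trigonometry of a pair of pants \cite[Chapter 2]{Bu}; in terms of weights, the formulae hold also for cusps and cone points.

\emph{Step 4: the torus.} Let $t$ be the boundary weight. Every arc has
\[
\cosh^2(h_r/2)=R:=1+\frac{t+2}{G^2-4},
\]
so the left side of \eqref{id} is $e^{2\ii\psi}R^{2bq}$. Letting $\ell\to\infty$ gives $e^{2\ii\psi}=1$. Exchanging the roles of $x$ and $y$ gives $e^{2\ii\varphi}=1$. Since $R>1$, we have $K\ne4$. As $\ell\to0$, both $R$ and the right side of \eqref{id} have a double pole, so $2bq=1$. As $\ell\to\infty$, the function $R-1$ decays like $e^{-\ell}$ and $(x^2-4)^{-1}$ like $e^{-2a\ell}$. So $a=\frac12$. By symmetry $b=\frac12$, and hence $q=1$.

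\emph{Step 5: the sphere.} Let $\gamma$ separate the weights $t_1,t_2$ from $t_3,t_4$. They are not all zero, since $\Sigma$ is hyperbolic. Put
\[
Q_{jk}=G^2+t_jt_kG+t_j^2+t_k^2-4,\qquad R=\frac{Q_{12}Q_{34}}{(G^2-4)^2}>1 .
\]
Half of the arcs have $\cosh^2(h_r/2)=Q_{12}/(G^2-4)$, and the other half $Q_{34}/(G^2-4)$. As in Step 4, $e^{2\ii\psi}=e^{2\ii\varphi}=1$ and $K\ne4$. So \eqref{id} becomes
\begin{equation}\label{id2}
R^{bq}=\frac{x^2-K}{x^2-4}.
\end{equation}
As $\ell\to\infty$, the function $R-1$ decays like $e^{-\ell/2}$ if $t_1t_2+t_3t_4>0$, and like $e^{-\ell}$ otherwise. Hence $a=\frac14$ and $x^2=G+2$ in the first case, while $a=\frac12$ and $x^2=G^2$ in the second. By symmetry $b\in\{\frac14,\frac12\}$. Note that $Q_{jk}(\pm2)=(t_j\pm t_k)^2$.

Suppose first that neither $(t_1,t_2)$ nor $(t_3,t_4)$ is $(0,0)$. Then $R$ has a pole of order four at $\ell=0$, so $bq=\frac12$. As $q\ge2$, this gives $q=2$.

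If $a=\frac14$, then \eqref{id2} reads $Q_{12}Q_{34}=(G+2)^2(G+2-K)^2$. If both factors vanish at $G=-2$, then $t_1=t_2$ and $t_3=t_4$. In that case $Q_{12}=(G+2)(G+t_1^2-2)$ and $Q_{34}=(G+2)(G+t_3^2-2)$, so all four weights are equal. Otherwise, say, $Q_{12}=(G+2)^2$, so that $t_1=t_2=2$. Then $Q_{34}$ is a square, and its discriminant $(t_3^2-4)(t_4^2-4)$ vanishes. The weights are $(2,2,2,t)$.

If $a=\frac12$, we may assume $t_2=t_4=0$. Then \eqref{id2} reads
\[
(G^2+t_1^2-4)(G^2+t_3^2-4)=(G^2-K)^2,
\]
so $t_1=t_3$. The weights are $(0,0,t,t)$.

Suppose finally that $t_1=t_2=0$. Then $R=Q_{34}/(G^2-4)$ has a double pole at $\ell=0$, so $bq=1$. If $a=\frac14$, then $Q_{34}=(G+2)(G+2-K)$, so $t_3=t_4$. If $a=\frac12$, then $t_3t_4=0$ and the weights are $(0,0,0,t)$. For these weights $b=\frac12$ as well, so $q=2$.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{global}}

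Existence was proved in \S\ref{exist}. Let $\Phi$ be a realisation and let $\gamma_i$ be the curve attached to $s_{i,i+1}$. Proposition \ref{pair} gives the last assertion of Theorem \ref{main}. If $d=1$, then $\Sigma'=\Sigma$, and the same proposition puts $\Sigma$ in the list. The torus with two cone points of order two belongs to (a). So assume that $d\ge2$ and that $\Sigma$ is not this torus.

\emph{The curves fill $\Sigma$.} The length of a curve disjoint from all the $\gamma_i$ would commute with the superdiagonal entries, hence with all entries. This contradicts (R2).

\emph{The curves form a chain.} Consecutive curves intersect. For $|i-j|\ge2$ the entries commute, so $\gamma_i$ and $\gamma_j$ are disjoint or equal by Corollary \ref{basis}(iii). If $\gamma_i=\gamma_j$ with $i<j$, then the indices $i$ and $j$ have the same neighbours in $\{1,\dots,n-1\}$. This forces $n=4$ and $\gamma_1=\gamma_3$. Then $\gamma_1,\gamma_2$ fill $\Sigma$, and $d=1$ by Proposition \ref{pair}. So the $\gamma_i$ are distinct.

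\emph{Consecutive pairs have three possible types.} Suppose that $\gamma_i,\gamma_{i+1}$ fill a four-holed sphere. Since $d\ge2$, at least one of its boundary components is a curve, and each curve accounts for at most two of them. Choose a point of $\T$ where the weights of these curves are different from each other and from the weights of the special points. Then $(t,t,t,t)$ is impossible. The pattern $(0,0,t,t)$ would mean that the two components of weight $t$ are glued together, which gives the excluded torus. Hence every consecutive pair fills one of the following:
\begin{itemize}
\item[(T)] a one-holed torus, with intersection number $1$;
\item[(O)] a disc with three cone points of order two, with intersection number $2$;
\item[(C)] a disc with three cusps, with intersection number $2$.
\end{itemize}
In type (T) both curves are non-separating. In types (O) and (C) each curve bounds a disc with two special points of the given kind. This disc is unique because $d\ge2$. Adjacent pairs share a curve, so all pairs have the same type.

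\emph{Type (T).} A regular neighbourhood $N$ of the chain has positive genus and one or two boundary circles. Since the chain fills, each of these circles bounds a disc with at most one special point. So $s\le2$, and we are in case (a).

\emph{Types (O) and (C).} Each $\gamma_i$ bounds a neighbourhood of an arc joining two special points. Consecutive arcs share exactly one endpoint and are otherwise disjoint. Non-consecutive arcs are disjoint, endpoints included. So the arcs form an embedded path through $n$ special points of the same kind. A regular neighbourhood of the path is a disc containing all the $\gamma_i$. Since they fill, its complement is a disc with at most one special point. We are in case (b) or (c). This proves Theorem \ref{main}.

It remains to show that no realisation is injective in the two exceptional series of Theorem \ref{global}. There $s\le2$, so the chain has type (T). The neighbourhood $N$ has a hyperelliptic involution $\iota$ that preserves every $\gamma_i$. If $s=0$, it extends to $\Sigma$. If $s=2$, then $N$ has two boundary circles, each enclosing one special point. The involution exchanges these circles, and it extends because the weights are equal. It preserves the bracket and the superdiagonal entries, so $\Phi\circ\iota=\Phi$. By the codimension count in \S\ref{exist}, $\iota$ acts non-trivially on $\T$. Hence $\Phi$ is not injective. \qed

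\section{Conclusion}\label{s:con}

A generic leaf in $U_n$ has dimension $\frac{n(n-1)}2-[\frac n2]$, whereas the dimensions of the leaves found here grow linearly with $n$. The sphere with $n$ cusps and one further special point gives a leaf of dimension $2n-4$ on which $\operatorname{rk}(S-S^T)=2$. A sphere with $n$ cone points of order two and one further special point gives a leaf of the same dimension on which $\operatorname{rk}(S+S^T)=3$. The closed surface of genus $g\ge3$ gives a leaf of dimension $6g-6$ in $U_{2g+2}$ on which $\operatorname{rk}(S+S^T)\le4$.

By Theorem \ref{main}, the series of \cite{CM} cannot be continued to surfaces of positive genus with three or more special points, even at special values of the boundary lengths. By Remark \ref{R3}, this conclusion fails if the entries are only required to be algebraic over the field of geodesic functions. We have not considered the intermediate class of entries that are merely integral over $\A$.

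\begin{thebibliography}{99}

\bibitem{BS} G.~Bellamy, T.~Schedler, \emph{Symplectic resolutions of character varieties}, Geom. Topol. 27 (2023); arXiv:1909.12545.

\bibitem{Bon} A.~Bondal, \emph{A symplectic groupoid of triangular bilinear forms and the braid group}, Izv. Math. 68 (2004).

\bibitem{Bu} P.~Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.

\bibitem{ChMa} L.~Charles, J.~March\'e, \emph{Multicurves and regular functions on the representation variety of a surface in $SU(2)$}, Comment. Math. Helv. 87 (2012).

\bibitem{CF} L.~Chekhov, V.~Fock, \emph{Observables in 3D gravity and geodesic algebras}, Czechoslovak J. Phys. 50 (2000).

\bibitem{CM} L.~Chekhov, M.~Mazzocco, \emph{Teichm\"uller spaces as degenerated symplectic leaves in Dubrovin--Ugaglia Poisson manifolds}, Physica D 241 (2012), 2109--2121; arXiv:1105.4501.

\bibitem{CS} L.~Chekhov, M.~Shapiro, \emph{Symplectic groupoid and cluster algebras}, arXiv:2304.05580.

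\bibitem{Dub} B.~Dubrovin, \emph{Geometry of 2D topological field theories}, Lecture Notes in Math. 1620, Springer, 1996.

\bibitem{FW} Y.-W.~Fan, J.~P.~Whang, \emph{Surfaces, braids, Stokes matrices, and points on spheres}, arXiv:2009.07104.

\bibitem{Go} W.~Goldman, \emph{Invariant functions on Lie groups and Hamiltonian flows of surface group representations}, Invent. Math. 85 (1986).

\bibitem{MS} J.~March\'e, C.-L.~Simon, \emph{Automorphisms of character varieties}, arXiv:1909.12539.

\bibitem{NR} J.~E.~Nelson, T.~Regge, \emph{Homotopy groups and $(2+1)$-dimensional quantum gravity}, Nuclear Phys. B 328 (1989).

\bibitem{PH} R.~C.~Penner, J.~L.~Harer, \emph{Combinatorics of train tracks}, Ann. of Math. Studies 125, Princeton, 1992.

\bibitem{Ug} M.~Ugaglia, \emph{On a Poisson structure on the space of Stokes matrices}, Internat. Math. Res. Notices (1999); arXiv:math/9902045.

\bibitem{W1} J.~P.~Whang, \emph{Global geometry on moduli of local systems for surfaces with boundary}, Compos. Math. 156 (2020); arXiv:1612.02518.

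\bibitem{W2} J.~P.~Whang, \emph{Nonlinear descent on moduli of local systems}, Israel J. Math. 240 (2020).

\bibitem{W3} J.~P.~Whang, \emph{Arithmetic of curves on moduli of local systems}, arXiv:1803.04583.

\bibitem{Wo} S.~Wolpert, \emph{On the Weil--Petersson geometry of the moduli space of curves}, Amer. J. Math. 107 (1985).

\end{thebibliography}

\end{document}
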